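\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\cHy}{\overline{\mathbb H}{}^2}
\newcommand{\E}{\mathsf E}
\newcommand{\cE}{\overline{\mathsf E}}
\newcommand{\V}{\mathsf V}
\newcommand{\Lin}{\mathbb L}
\newcommand{\SO}{\mathsf{SO}(2,1)}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\ray}[1]{(\!(#1)\!)}

\begin{document}

\title[Tameness of Margulis spacetimes]{Tameness of Margulis spacetimes from the Cartan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Choi--Goldman and Danciger--Gu\'eritaud--Kassel that a Margulis spacetime without parabolic holonomy is the interior of a handlebody. The proof also yields the compactification by a closed real projective surface. The main point is that every holonomy element is a standard boost multiplied on both sides by bounded isometries, which follows by summing a geometric series. No geodesic currents, Lipschitz extension theory or crooked planes are used.
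\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\E$ be the $3$-dimensional Minkowski space, $G$ its group of orientation-preserving isometries, and $\Lin\colon G\to\SO$ the linear part. A \emph{Margulis spacetime} is a quotient $\E/\Gamma$, where $\Gamma\subset G$ is a free group of finite rank $\geq 2$ acting properly on $\E$. Margulis \cite{Mar} discovered these manifolds, and Drumm \cite{Drumm} built examples from polyhedra bounded by crooked planes. By Fried--Goldman \cite{FG} and Mess \cite{Mess}, a finitely generated subgroup of $G$ acting freely and properly on $\E$ is either virtually solvable or of this kind.

For a Margulis spacetime, $\Lin|\Gamma$ is injective and $\Lin(\Gamma)$ is discrete \cite[\S 2]{FG}. The spacetime is \emph{without cusp} if $\Lin(\Gamma)$ contains no parabolic element. Let $\Ss$ be the sphere of directions of $\E$. We give new proofs of the following two theorems of Choi and Goldman \cite{CG}.

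\begin{thm}\label{thm:A}
Let $\Gamma\subset G$ be a free group of finite rank $\geq 2$ such that $\Lin|\Gamma$ is injective and $\Lin(\Gamma)$ is discrete without parabolics. Then $\Ss$ contains an invariant connected open set on which $\Gamma$ acts freely and properly with quotient a closed surface. The only other such set is its antipodal image.
\end{thm}

\begin{thm}\label{thm:B}
Every Margulis spacetime without cusp is homeomorphic to the interior of a compact orientable handlebody.
\end{thm}

Theorem \ref{thm:B} is the main result. As in \cite{CG}, we obtain it in a stronger form: one of the two surfaces of Theorem \ref{thm:A} compactifies the spacetime (Theorem \ref{thm:C}). Apart from the discreteness just quoted, the proof uses only textbook facts on Fuchsian groups and $3$-manifolds, which are stated in \S\ref{sub:fuchs} and \S\ref{sec:tame}.

In \S\ref{sec:lorentz}, we prove two lemmas on sequences of the standard boosts
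\begin{equation}\label{eq:boost}
b_{t,m}(x,y,z)=(e^tx,\ y+m,\ e^{-t}z).
\end{equation}

In \S\ref{sec:surface}, we prove Theorem \ref{thm:A}. The domain $\tS$ is the preimage of the usual domain of discontinuity under a map from $\Ss$ to the closed hyperbolic plane.

In \S\ref{sec:proper}, we write every $\gamma\in\Gamma$ as
\[ \gamma=h\,b_{t,m}\,h', \]
where $h$ and $h'$ lie in a fixed compact set. Properness on $\E$ says at once that $|m|\to\infty$, and concatenating words shows that the sign of $m$ is eventually constant. Properness on $\E\cup\tS$ then follows from formula \eqref{eq:boost}.

In \S\ref{sec:tame}, we show that $(\E\cup\tS)/\Gamma$ is compact because its boundary is null-homologous, and we deduce Theorem \ref{thm:B}.

The closest earlier proof is that of \cite{CG}. We take from it the plan of attaching a surface at infinity and comparing holonomy elements with standard boosts. The surface itself goes back to Goldman \cite{Gf}. In \cite{CG} the comparison is by conjugation, so the axes of the holonomy elements must be controlled. This requires the theory of diffused Margulis invariants and neutralized sections of Goldman--Labourie--Margulis \cite{GLM} and Goldman--Labourie \cite{GL}. Allowing two independent factors $h,h'$ removes the need for that theory. We also avoid the coverings by convex balls, the separate treatment of coinciding attractors and repellers, the passage to a subgroup of index two, and the construction of a disk system.

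Danciger, Gu\'eritaud, and Kassel proved Theorem \ref{thm:B} independently in \cite{DGK1}, by developing an extension theory for Lipschitz vector fields and finding maximally stretched laminations. They proved it again in \cite{DGK2} using the arc complex. Those papers also give fibrations by timelike lines and crooked fundamental domains, which we do not recover. Choi, Drumm, and Goldman \cite{CDG} proved tameness in the presence of parabolics, a case we do not treat.

Several of our steps have precedents. The Cartan decomposition is the basis of the properness criterion of Benoist \cite{Ben} and Kobayashi \cite{Kob}. Putting affine maps in standard form by bounded changes of coordinates is part of the method of Margulis \cite{Mar} and Smilga \cite{Smilga}. Lemma \ref{lem:conv} is a pointwise version of the convergence lemma of \cite[\S 3]{CG}. Lemma \ref{lem:cocycle} is a discrete counterpart of the hyperbolicity argument in \cite[Lemma 8.4]{GLM}, and estimates of translational parts are also the main tool of \cite{CDG}. Proposition \ref{prop:sign} is a form of Margulis's opposite sign lemma. Its proof uses words where \cite{GLM} uses the connectedness of the nonwandering set; see Ghosh--Treib \cite{GT} for related criteria in higher dimensions. Proving cocompactness by homology is a known device, used for instance by Guichard--Wienhard \cite{GW}.

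\section*{Notation and terminology}

Let $\V=\R^3$ have the positively oriented basis $e_1,e_2,e_3$ and the Lorentzian quadratic form $y^2-2xz$. We write $|\cdot|$ for the Euclidean norm. Choosing an origin identifies $\E$ with $\V$ and $\SO$ with a subgroup of $G$. For $g\in G$ we write
\[ g(p)=\Lin(g)p+u(g). \]

The line and the ray spanned by a vector $v$ are denoted $[v]$ and $\ray{v}$. The rays $\ray{x:y:z:w}$ in $\R^4$ with $w\geq0$ form a closed $3$-ball $\cE$. Its interior is identified with $\E$ by $p\mapsto\ray{p:1}$. Its boundary $\{w=0\}$ is the sphere $\Ss$ of rays in $\V$. The group $G$ acts projectively on $\cE$ by
\[ g\ray{p:w}=\ray{\Lin(g)p+w\,u(g):w}. \]

The timelike lines in $\V$ form the hyperbolic plane $\Hy$, with metric $d$. The null lines form its boundary $\partial\Hy$, and $\cHy=\Hy\cup\partial\Hy$. The group $\SO$, which has two components, acts as the full isometry group of $\Hy$. The actions of $G$ on $\cHy$ and on $\Ss$ factor through $\Lin$.

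An action of $\Gamma$ is \emph{proper} if each compact set meets only finitely many of its translates. A proper action of a torsion-free group is free. We write $\gamma\to\infty$ when $\gamma$ leaves every finite subset of $\Gamma$.

\section{Lorentzian geometry at infinity}\label{sec:lorentz}

\subsection{The Cartan decomposition}

Let $o=[e_1+e_3]\in\Hy$, and let $K$ be its stabilizer in $\SO$. This compact group preserves $y^2-2xz$ and $(x+z)^2$. Hence it preserves their sum, which is the square of the Euclidean norm.

The matrix $a_t=\operatorname{diag}(e^t,1,e^{-t})$ translates by $t$ along a geodesic through $o$. As $t\to+\infty$,
\begin{equation}\label{eq:ns}
a_tq\to[e_1]\quad\text{and}\quad a_{-t}q\to[e_3],
\end{equation}
uniformly for $q$ in compact subsets of $\Hy$. Since $K$ is transitive on each circle centered at $o$, every $A\in\SO$ can be written as
\begin{equation}\label{eq:cartan}
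A=k\,a_t\,k',\qquad k,k'\in K,\quad t=d(o,Ao).
\end{equation}
In particular, the operator norm of $A$ is $e^{d(o,Ao)}$.

\begin{lem}\label{lem:stab}
If $A\in\SO$ fixes $[e_1]$, then $A$ is upper triangular and $A_{22}=1$.
\end{lem}

\begin{proof}
The matrix is triangular because it preserves $[e_1]$ and the plane $e_1^\perp=\{z=0\}$. It preserves the inner product of $e_1$ and $e_3$, so $A_{11}A_{33}=1$. Finally, $\det A=1$.
\end{proof}

\subsection{Wings}

By Lemma \ref{lem:stab}, the stabilizer of $[e_1]$ preserves the closed semicircle
\[ \varepsilon_+=\{\ray{x:y:0}\mid y\geq0\}\subset\Ss . \]
We may therefore define the \emph{wing} of a point $\xi=A[e_1]\in\partial\Hy$, where $A\in\SO$, to be $\varepsilon(\xi)=A\varepsilon_+$. Taking $A(x,y,z)=(z,-y,x)$ shows that the wing of $[e_3]$ is
\[ \varepsilon_-=\{\ray{0:y:z}\mid y\leq0\}. \]

\begin{lem}\label{lem:Pi}
There is a continuous $\SO$-equivariant map $\Pi\colon\Ss\to\cHy$ sending each timelike ray to the line containing it, and satisfying $\Pi^{-1}(\xi)=\varepsilon(\xi)$ for $\xi\in\partial\Hy$.
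\end{lem}

\begin{proof}
The wing $\varepsilon(\xi)$ contains both rays of $\xi$ and lies in $\xi^\perp$. So a timelike ray is in no wing, and a null ray is in exactly one. The null lines orthogonal to $e_2$ are $[e_1]$ and $[e_3]$, and $\ray{e_2}$ belongs to $\varepsilon_+$ but not to $\varepsilon_-$. Since $\SO$ is transitive on spacelike rays, each of these is in exactly one wing. Thus $\Pi$ is well defined and equivariant.

The graph of $\Pi$ is the union of the compact set of pairs $(\ray v,[v])$ with $v$ timelike or null, and the compact set $K\cdot(\varepsilon_+\times\{[e_1]\})$. Hence $\Pi$ is continuous.
\end{proof}

\subsection{Sequences of boosts}\label{sub:boosts}

If $\Lin(g)$ is conjugate to $a_t$ with $t>0$, then $g$ is conjugate in $G$ to some $b_{t,m}$. The number $m$ is the \emph{Margulis invariant} of $g$. It is nonzero if $g$ has no fixed point in $\E$.

The first lemma describes the dynamics of large boosts on $\cE$.

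\begin{lem}\label{lem:conv}
Let $t_n\to+\infty$ and $m_n\to+\infty$. If $p_n\to p$ and $b_{t_n,m_n}(p_n)\to q$ in $\cE$, then $p\in\varepsilon_-$ or $q\in\varepsilon_+$.
\end{lem}

\begin{proof}
Represent $p_n$ and its image by unit vectors
\[ (x_n,y_n,z_n,w_n)\to(x,y,z,w),\qquad (x'_n,y'_n,z'_n,w'_n)\to(x',y',z',w'). \]
There are numbers $c_n>0$ such that
\[ (e^{t_n}x_n,\ y_n+m_nw_n,\ e^{-t_n}z_n,\ w_n)=c_n\,(x'_n,y'_n,z'_n,w'_n). \]
Pass to a subsequence with $m_n>0$ and $c_n\to c\in[0,\infty]$. We make three observations.
\begin{itemize}
\item If $c<\infty$, then $e^{t_n}x_n$ and $m_nw_n$ are bounded, so $x=w=0$.
\item If $c>0$, then $e^{t_n}z'_n=z_n/c_n$ and $m_nw'_n=y'_n-y_n/c_n$ are bounded, so $z'=w'=0$.
\item Since $w_n\geq0$, we have $y_n\leq c_ny'_n$.
\end{itemize}
If $c=0$, then $y\leq0$ and $p\in\varepsilon_-$. If $c=\infty$, then $y'\geq0$ and $q\in\varepsilon_+$. Otherwise the first two items both apply and $y\leq cy'$. Then $y\leq0$ or $y'\geq0$, so again $p\in\varepsilon_-$ or $q\in\varepsilon_+$.
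\end{proof}

The second lemma says that bounded factors cannot reverse the translation of a large boost.

\begin{lem}\label{lem:compare}
Let $t_n,\bar t_n\to+\infty$ and $|m_n|\to\infty$. Suppose that
\[ h_n\,b_{t_n,m_n}\,h'_n=\bar h_n\,b_{\bar t_n,\bar m_n}\,\bar h'_n, \]
where $h_n,h'_n,\bar h_n,\bar h'_n$ stay in a compact subset of $G$. Then $\bar m_n/m_n\to1$.
\end{lem}

\begin{proof}
Rewrite the equation as $f_n\,b_{t_n,m_n}=b_{\bar t_n,\bar m_n}\,f'_n$, with $f_n,f'_n$ in a compact set. It suffices to treat subsequences along which $f_n$ has a limit $f$.

Apply both sides to $o\in\Hy$. By \eqref{eq:ns}, we get $f[e_1]=[e_1]$ in the limit. So $\Lin(f_n)_{22}\to1$ by Lemma \ref{lem:stab}. Now apply both sides to $0\in\E$ and compare the $y$-coordinates. This gives $\Lin(f_n)_{22}\,m_n=\bar m_n+O(1)$.
\end{proof}

\section{The real projective surface}\label{sec:surface}

From now on, $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:A}.

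\subsection{Fuchsian groups}\label{sub:fuchs}

Let $\Lambda\subset\partial\Hy$ be the set of accumulation points of the orbit $\Gamma o$. A finitely generated discrete group of isometries of $\Hy$ without parabolics is convex cocompact. We use the following standard properties (see \cite{Beardon}).
\begin{itemize}
\item[(F1)] For $\gamma\neq1$, the matrix $\Lin(\gamma^2)$ is conjugate to some $a_t$ with $t>0$. Every nonempty closed invariant subset of $\partial\Hy$ contains $\Lambda$.
\item[(F2)] $\Gamma$ acts properly and cocompactly on $\cHy-\Lambda$.
\item[(F3)] There is $R>0$ such that, for all $\gamma\in\Gamma$, each point of the geodesic segment $[o,\gamma o]$ is within distance $R$ of $\Gamma o$.
\end{itemize}
A free group of rank $\geq2$ is not the fundamental group of a closed surface, so (F2) implies $\Lambda\neq\partial\Hy$.

\subsection{The invariant domain}

We define the invariant open set
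\begin{equation}\label{eq:domain}
\tS=\Pi^{-1}(\cHy-\Lambda)=\Ss-\bigcup_{\xi\in\Lambda}\varepsilon(\xi),
\end{equation}
and we put $\Sigma=\tS/\Gamma$. This is the domain used in \cite{CG}.

\begin{proof}[The proof of Theorem \ref{thm:A}]
The map $\Pi\colon\tS\to\cHy-\Lambda$ is equivariant, and both images and preimages of compact sets under it are compact. By (F2), $\Gamma$ acts properly and cocompactly on $\tS$. The set $\tS$ consists of the two open disks of timelike rays and a nonempty family of wings, each of which meets the closures of both disks. So $\tS$ is connected and $\Sigma$ is a closed surface. The antipodal map commutes with $\Gamma$, so the same holds for $-\tS$.

For uniqueness, let $\mathcal D\subset\Ss$ be a nonempty invariant open set on which $\Gamma$ acts properly and cocompactly. After conjugating, we may assume that $a_t\in\Lin(\Gamma)$ for some $t>0$. If $\mathcal D$ met both $\varepsilon_+$ and the antipodal image of $\varepsilon_-$, then it would contain points $\ray{x:1:0}$ and $\ray{0:1:z}$, being open. This contradicts properness, because
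\[ a_t^n\,\ray{e^{-nt}x:1:z}=\ray{x:1:e^{-nt}z}. \]

Thus, after replacing $\mathcal D$ by $-\mathcal D$ if necessary, some wing misses $\mathcal D$. Wings vary continuously, so the set of $\xi$ with $\varepsilon(\xi)\cap\mathcal D=\emptyset$ is closed. It is also invariant, and hence contains $\Lambda$ by (F1). Therefore $\mathcal D\subset\tS$. Now $\mathcal D/\Gamma$ is open and compact in the connected surface $\Sigma$, so $\mathcal D=\tS$.
\end{proof}

\section{The action on $\E\cup\tS$ is proper}\label{sec:proper}

\subsection{Translational parts}

For $\gamma\in\Gamma$, put $t(\gamma)=d(o,\gamma o)$. Then $t(\gamma^{-1})=t(\gamma)$, and $t(\gamma)\to\infty$ as $\gamma\to\infty$.

\begin{lem}\label{lem:cocycle}
There is $C>0$ such that $|u(\gamma)|\leq Ce^{t(\gamma)}$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $\gamma\neq1$ and $n=\lceil t(\gamma)\rceil$. By (F3), we can choose elements $1=\gamma_0,\gamma_1,\dots,\gamma_n=\gamma$ of $\Gamma$ so that, for $i<n$, the point $\gamma_io$ is within $R$ of the point of $[o,\gamma o]$ at distance $i$ from $o$. The elements $\sigma_i=\gamma_i^{-1}\gamma_{i+1}$ satisfy $t(\sigma_i)\leq2R+1$. So they lie in a fixed finite set, and $|u(\sigma_i)|\leq C_0$ with $C_0$ independent of $\gamma$. We have
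\[ u(\gamma_{i+1})-u(\gamma_i)=\Lin(\gamma_i)\,u(\sigma_i), \]
and $\Lin(\gamma_i)$ has norm at most $e^{i+R}$. Hence
\[ |u(\gamma)|\leq C_0\sum_{i=0}^{n-1}e^{i+R}\leq C_0\,e^{R+1}e^{t(\gamma)}. \qedhere \]
\end{proof}

\subsection{Reduction to standard boosts}

\begin{prop}\label{prop:cartan}
There is a compact set $B\subset G$ such that every $\gamma\in\Gamma$ can be written as
\begin{equation}\label{eq:affcartan}
\gamma=h\,b_{t(\gamma),m}\,h',\qquad h,h'\in B,\quad m\in\R .
\end{equation}
\end{prop}

\begin{proof}
Write $\Lin(\gamma)=ka_tk'$ as in \eqref{eq:cartan}, and write $u(\gamma)=k(\alpha,m,\beta)$. Then
\[ u(\gamma^{-1})=-\Lin(\gamma)^{-1}u(\gamma)=-k'^{-1}(e^{-t}\alpha,\ m,\ e^t\beta). \]
Lemma \ref{lem:cocycle} for $\gamma$ gives $|e^{-t}\alpha|\leq C$, and the same lemma for $\gamma^{-1}$ gives $|\beta|\leq C$. So the isometries
\[ h(p)=k(p+\beta e_3),\qquad h'(p)=k'p+e^{-t}\alpha\,e_1 \]
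lie in the compact set $B=\{g\in G\mid\Lin(g)\in K,\ |u(g)|\leq C\}$. Finally,
\[ h\,b_{t,m}\,h'(p)=k\,(a_tk'p+\alpha e_1+me_2+\beta e_3)=\gamma(p). \qedhere \]
\end{proof}

We fix one decomposition \eqref{eq:affcartan} for each $\gamma$, and we denote the number $m$ in it by $m(\gamma)$.

\subsection{The sign}

For $\gamma\neq1$, let $\mu(\gamma)$ be half the Margulis invariant of $\gamma^2$, which is defined by (F1). This agrees with the definition in \S\ref{sub:boosts} when the eigenvalues of $\Lin(\gamma)$ are positive.

\begin{prop}\label{prop:sign}
Suppose that $\Gamma$ acts properly on $\E$. As $\gamma\to\infty$, either $m(\gamma)\to+\infty$ or $m(\gamma)\to-\infty$. The Margulis invariants of the nonidentity elements are all positive in the first case and all negative in the second.
\end{prop}

\begin{proof}
By \eqref{eq:affcartan}, $\gamma$ sends $h'^{-1}(0)$ to $h(m(\gamma)e_2)$. If $|m(\gamma)|$ is bounded, these two points stay in a compact subset of $\E$. So properness gives $|m(\gamma)|\to\infty$.

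Fix a free basis of $\Gamma$, and call the basis elements and their inverses \emph{letters}. For a letter $s$, we have
\[ s\gamma=(sh)\,b_{t(\gamma),m(\gamma)}\,h',\qquad \gamma s=h\,b_{t(\gamma),m(\gamma)}\,(h's). \]
Compare these with the chosen decompositions of $s\gamma$ and $\gamma s$. By Lemma \ref{lem:compare}, both $m(s\gamma)/m(\gamma)$ and $m(\gamma s)/m(\gamma)$ tend to $1$ as $\gamma\to\infty$. Hence there is $\ell\geq1$ such that adding a letter at either end of a reduced word of length $\geq\ell$ does not change the sign of $m$.

Let $\gamma$ and $\delta$ be reduced words of length $\geq\ell$. There are at least four letters, so $\gamma s\delta$ is reduced for some letter $s$. This word can be built one letter at a time, starting from either $\gamma$ or $\delta$. Thus $m(\gamma)$, $m(\gamma s\delta)$ and $m(\delta)$ have the same sign. This proves the first assertion.

For $\gamma\neq1$, write $\gamma^2=f\,b_{t,2\mu}\,f^{-1}$, where $f\in G$, $t>0$ and $\mu=\mu(\gamma)\neq0$. Then $\gamma^{2n}=f\,b_{nt,2n\mu}\,f^{-1}$, and Lemma \ref{lem:compare} gives $m(\gamma^{2n})/(2n\mu)\to1$. The second assertion follows.
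\end{proof}

\subsection{The proof of properness}

\begin{prop}\label{prop:proper}
Suppose that $\Gamma$ acts properly on $\E$ with positive Margulis invariants. Then $\Gamma$ acts freely and properly on $\E\cup\tS$.
\end{prop}

\begin{proof}
Since $\Gamma$ is torsion-free, it suffices to prove properness. If this fails, there are $\gamma_n\to\infty$ and $p_n\to p$ with $\gamma_n(p_n)\to q$, where $p,q\in\E\cup\tS$. Write $\gamma_n=h_n\,b_{t_n,m_n}\,h'_n$ as in \eqref{eq:affcartan}, and pass to a subsequence with $h_n\to h$ and $h'_n\to h'$. We have $t_n\to+\infty$, and $m_n\to+\infty$ by Proposition \ref{prop:sign}.

By \eqref{eq:ns}, the points
\[ \xi=h[e_1]=\lim\gamma_no,\qquad \eta=h'^{-1}[e_3]=\lim\gamma_n^{-1}o \]
belong to $\Lambda$. On the other hand, $h'_n(p_n)\to h'(p)$ and $b_{t_n,m_n}(h'_n(p_n))\to h^{-1}(q)$. Lemma \ref{lem:conv} therefore gives
\[ p\in h'^{-1}\varepsilon_-=\varepsilon(\eta)\qquad\text{or}\qquad q\in h\,\varepsilon_+=\varepsilon(\xi). \]
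Both alternatives contradict \eqref{eq:domain}.
\end{proof}

\section{Tameness}\label{sec:tame}

Let $\E/\Gamma$ be a Margulis spacetime without cusp whose Margulis invariants are positive. The set $\E\cup\tS$ is open in the ball $\cE$. By Proposition \ref{prop:proper},
\[ M=(\E\cup\tS)/\Gamma \]
is a connected orientable real projective $3$-manifold. Its interior is $\E/\Gamma$, and its boundary is the closed surface $\Sigma$.

\begin{prop}\label{prop:compact}
$M$ is compact.
\end{prop}

\begin{proof}
$M$ is homotopy equivalent to its interior, which is aspherical with free fundamental group. So $M$ has the homotopy type of a graph, and $H_2(M;\Z/2)=0$.

Triangulate $M$. Since $\Sigma$ is a closed surface, the sum of its triangles is a finite nonzero cycle mod $2$. It is therefore the boundary mod $2$ of a finite nonempty set $T$ of tetrahedra. A triangle not contained in $\Sigma$ is a face of exactly two tetrahedra, and it does not appear in $\partial T$. So if one of these two is in $T$, then so is the other. In a connected triangulated $3$-manifold, any two tetrahedra are joined by a chain in which consecutive ones share a triangle. Hence $T$ contains all the tetrahedra.
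\end{proof}

We need two classical facts. A $3$-manifold whose interior is covered by $\R^3$ is irreducible \cite[Theorem 1.1 and Proposition 1.6]{Hatcher}. A compact orientable irreducible $3$-manifold with nonempty boundary and nontrivial free fundamental group is a handlebody \cite[Theorem 5.2]{Hempel}. They lead to the following.

\begin{thm}[Compactification]\label{thm:C}
Let $\E/\Gamma$ be a Margulis spacetime without cusp. The Margulis invariants of the nonidentity elements of $\Gamma$ all have the same sign. If they are positive, then $(\E\cup\tS)/\Gamma$ is a compact orientable handlebody whose genus is the rank of $\Gamma$. If they are negative, the same holds with $-\tS$ in place of $\tS$.
\end{thm}

\begin{proof}
The first assertion is in Proposition \ref{prop:sign}. In the positive case, $M$ is compact by Proposition \ref{prop:compact}, and the two facts above show that it is a handlebody. The genus of a handlebody is the rank of its fundamental group.

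In the negative case, conjugate $\Gamma$ by the map $p\mapsto-p$. This preserves linear parts and turns $b_{t,m}$ into $b_{t,-m}$, so the Margulis invariants become positive. The map extends to $\cE$ and is antipodal on $\Ss$. Hence the positive case gives the result.
\end{proof}

In both cases the interior of the handlebody is $\E/\Gamma$. This proves Theorem \ref{thm:B}.

\end{document}
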